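\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\hPn}{\widehat{\mathcal P}_n}
\newcommand{\Prym}{\mathrm{Prym}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{The pentagram maps $T_{I,I}$ and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pentagram maps $T_{I,I}$ on twisted polygons in 3D, whose integrability
was observed numerically by Khesin and Soloviev, have a Lax form and are linearized on
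Prym varieties. In every dimension $d\ge4$ we exhibit maps $T_{I,I}$ with exponential degree
growth. We also show that the map $T_{(2,3),(1,1)}$, conjectured by the same authors to be
non-integrable, has dynamical degree $9$.
\end{abstract}

\section*{Introduction}

The pentagram map of Schwartz \cite{Sch} sends a plane polygon to the polygon cut out by its
shortest diagonals. Its integrability was established in \cite{OST,Sol}. In dimension $d$ there is
a family of analogous maps $T_{I,J}$, introduced in \cite{KS2}: the tuple $I$ prescribes which vertices
span a diagonal hyperplane, and $J$ prescribes which hyperplanes are intersected.
Lax forms were found for the short-diagonal maps \cite{KS1,MB}, the dented maps \cite{KS2}, and the
long-diagonal maps \cite{IK}. See also \cite{GSTV,Iz}, and \cite{Wang} for pentagram-type maps on polyhedra.

Khesin and Soloviev \cite{KS3} tested other maps $T_{I,J}$ in 3D by measuring the growth of heights.
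They found slow growth for several maps with $I=J$ and left their integrability open. They also
conjectured that $T_{(2,3),(1,1)}$ is not integrable.

In this paper we settle both questions for twisted polygons. We prove that the maps $T_{I,I}$ in 3D are
algebro-geometrically integrable, with Prym varieties in place of the usual Jacobians
(Theorem~\ref{main}). We then show that degrees grow exponentially for $T_{(2,3),(1,1)}$
(Theorem~\ref{ks-conj}), and for suitable maps $T_{I,I}$ in each dimension $d\ge4$
(Theorem~\ref{high}). So the integrability theorem does not extend beyond 3D.
We work over $\C$ throughout, and we do not construct a Poisson structure.

As in \cite{KS1}, we encode a polygon by a difference equation and study its spectral curve,
and a scaling of the coefficients that is compatible with the map can be viewed
as a spectral parameter. We use a different equation, namely Maxwell's equilibrium
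condition \cite{Max} for a plane projection of the polygon. On this equation $T_{I,I}$ turns out to act
by the Laplace transformation of Novikov and Dynnikov \cite{ND}.

Prym varieties are known to govern symmetric operators on planar lattices, see \cite{Ob,Ge}.
We prove what we need directly, using determinantal representations as in \cite{Be}.
The points and planes of an orbit of $T_{I,I}$ in 3D form a Cox lattice, an object which
King and Schief \cite{KiS} related to the Miwa equation. Exponential degree growth was proved
earlier for skew pentagram maps in the plane by Weinreich \cite{We}.


\section{Integrability of the maps $T_{I,I}$ in 3D}

\begin{definition}
{\rm
A {\it twisted $n$-gon} is a sequence of points $v_k\in\PP^d$, $k\in\Z$, with $v_{k+n}=Mv_k$ for
some $M\in PGL_{d+1}$. Projective classes of generic twisted $n$-gons form a variety $\Pn$
of dimension $dn$. For a tuple $I=(i_1,\dots,i_{d-1})$ of positive integers put
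$S_I=\{0,\,i_1,\,i_1+i_2,\dots,i_1+\dots+i_{d-1}\}$, and let $P_k$ be the hyperplane spanned by
$v_{k+j}$, $j\in S_I$. The {\it pentagram map} $T_{I,J}$ is given by
$$
T_{I,J}\,v_k=\bigcap_{j\in S_J}P_{k+j}.
$$
}
\end{definition}

These maps are birational \cite{KS2}. A shift of indices commutes with them and has finite order
on $\Pn$, so the numbering of the image is a matter of convenience.

In this section $d=3$ and $T=T_{I,I}$ with $I=(p,q)$. For $p=q$ this map is a shift of indices.
If $p$ and $q$ have a common factor $e$, it acts separately on $e$ subpolygons, as the map with
$I=(p/e,q/e)$. We therefore assume that $p\ne q$ are coprime, put $r=p+q$, and number the vertices by
$$
P_k=(v_k,v_{k+p},v_{k+r}),\qquad Tv_k=P_{k-p}\cap P_k\cap P_{k+q}.
$$

\begin{theorem}\label{main}
Let $\gamma=\gcd(n,p)+\gcd(n,q)+\gcd(n,r)$. The map $T$ on $\Pn$ has $(3n+\gamma)/2$ independent
rational first integrals. Each component of a generic level set is birational to the Prym variety
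of a spectral curve and has dimension $(3n-\gamma)/2$. The map $T$ takes components to components
by translations. If $n$ is coprime to $pqr$, it preserves every component.
\end{theorem}

For instance, for $11$-gons and $I=(1,2)$, $(1,3)$ or $(2,3)$ there are $18$ integrals, and the tori have
dimension $15$. The proof occupies the rest of this section.

\subsection{A symmetric difference operator}

The triples $\Delta_k=\{k,k+p,k+r\}$ and $\nabla_k=\{k,k+q,k+r\}$ are the faces of a triangulated
cylinder. Its universal cover is the triangular lattice $\Z^2$, with the projection $(i,j)\mapsto ip+jq$.
The point $Tv_k$ is the intersection of the planes of the three faces adjacent to $\nabla_k$.

\begin{definition}
{\rm
A {\it marking} of a polygon is a fixed point $O$ of its monodromy together with a lift $M\in GL_4$ of the
monodromy, such that in some basis $O=(0:0:0:1)$ and $M=\mathrm{diag}(M_0,\det M_0)$ with $M_0\in GL_3$.
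}
\end{definition}

A generic polygon has eight markings: there are four choices of $O$, and each determines $M$ up to sign.
They are distinguished by the eigenvalues $z_1,z_2,z_3$ of $M_0$. Marked polygons form a variety $\hPn$ of
dimension $3n$. It is irreducible, being parametrized by $v_0,\dots,v_{n-1}$ and $M_0$.
Since $T$ preserves the monodromy, it lifts to $\hPn$.

Lift the vertices to vectors $V_k=(x_k,f_k)\in\C^3\oplus\C$ with $V_{k+n}=MV_k$. Write the planes of the
faces $\Delta_k$ and $\nabla_k$ as $f=y_k\cdot x$ and $f=\bar y_k\cdot x$.
Adjacent faces share two vertices, so there are numbers $a_k,b_k,c_k$ such that
\begin{equation}\label{maxwell}
\begin{aligned}
y_{k-p}-\bar y_k&=b_k\;x_k\times x_{k+q},\\
y_{k+q}-\bar y_k&=a_{k+q}\;x_{k+q}\times x_{k+r},\\
y_k-\bar y_k&=c_k\;x_{k+r}\times x_k .
\end{aligned}
\end{equation}
They are $n$-periodic, because under $k\mapsto k+n$ both the left-hand sides and the cross products are
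multiplied by $(\det M_0)(M_0^{\top})^{-1}$. With $(\Lambda\psi)_k=\psi_{k+1}$, consider the symmetric operator
\begin{equation}\label{L}
L=h+a\Lambda^p+b\Lambda^q+c\Lambda^r+\Lambda^{-p}a+\Lambda^{-q}b+\Lambda^{-r}c .
\end{equation}
To define $h$, label the neighbours $k+p,\,k+r,\,k+q,\,k-p,\,k-r,\,k-q$ of the vertex $k$ by $(1),\dots,(6)$.
Let $c_{(i)}$ be their coefficients in $(L\psi)_k$, and let $y_{(i)}$ correspond to the face between
$(i)$ and $(i+1)$. Then (\ref{maxwell}) reads
\begin{equation}\label{star}
y_{(i)}-y_{(i-1)}=c_{(i)}\;x_k\times x_{(i)},\qquad i\in\Z/6 .
\end{equation}
Summing over $i$, we see that $\sum c_{(i)}x_{(i)}$ is proportional to $x_k$. Hence there is a unique
periodic sequence $h$ for which $Lx=0$.

A change of the lifts or of the basis replaces $L$ by $\rho L\rho$, where $\rho$ is a periodic sequence of
nonzero numbers. Let ${\mathcal L}_n$ be the space of generic $n$-periodic operators (\ref{L})
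modulo this gauge action. Its dimension is $4n-n=3n$.

\begin{lemma}\label{finite}
A generic marked polygon is determined by $L$ and $z_1,z_2,z_3$. The map $\hPn\to{\mathcal L}_n$
is generically finite and dominant.
\end{lemma}

\proof
Take first $V_k=(\zeta_1^k,\zeta_2^k,\zeta_3^k,(\zeta_1\zeta_2\zeta_3)^k)$ with generic $\zeta_i$.
Then $L$ has constant coefficients, and $L\neq0$ since the polygon is not planar. Its symbol $\ell(\zeta)$ vanishes
at the $\zeta_i$. So the map $(\zeta_i)\mapsto(h:a:b:c)\in\PP^3$ has finite fibers, and the symbol is generic.
Let $\omega\ne1$ be an $n$-th root of unity. Since $\gcd(p,q)=1$, the linear conditions
$\ell(\zeta)=\ell(\omega\zeta)=0$ are independent for all but finitely many $\zeta$. Thus a generic symbol has no two
distinct roots with the same $n$-th power.

Consequently, in this example $c_k\ne0$, and for each $i$ the equations $L\psi=0$, $\psi_{k+n}=z_i\psi_k$
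have a one-dimensional space of solutions. Both properties are open, so they hold for a generic marked
polygon. For such a polygon $L$ and the $z_i$ determine $x$ up to $GL_3$. Then (\ref{maxwell}) determines
$y,\bar y$ up to a common additive constant, and hence $f$ up to a linear function of $x$. This recovers the polygon.
Finally, the $z_i$ are among the $2r$ Floquet multipliers of $L$, and both spaces have dimension $3n$.
\proofend

\subsection{Scaling and a zero-curvature equation}

Put $w_k=a_{k+q}b_kc_k$ and
$$
(Q\psi)_k=\frac{\psi_k}{a_{k+q}}+\frac{\psi_{k+q}}{c_k}+\frac{\psi_{k+r}}{b_k}.
$$
The operators $Q^{\top}wQ$ and $L$ have the same off-diagonal terms. So there is a periodic
sequence $u$, generically nowhere zero, such that
$$
L=Q^{\top}wQ-u .
$$

\begin{proposition}\label{laplace}
The map $T$ replaces the pair $(L,x)$ by
$$
L'=Qu^{-1}Q^{\top}-w^{-1},\qquad x'=wQx .
$$
\end{proposition}

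\proof
Each right-hand side in (\ref{maxwell}) has scalar product $w_k\det(x_k,x_{k+q},x_{k+r})$ with $x'_k$.
Therefore $y_{k-p}\cdot x'_k=y_k\cdot x'_k=y_{k+q}\cdot x'_k$. If $f'_k$ denotes this common value,
then $(x'_k,f'_k)$ is a lift of $v_k'=Tv_k$. The plane $P_{k+q}$ contains $v'_k,v'_{k+q},v'_{k+r}$, so
$\bar y'_k=y_{k+q}$.

The equation $Lx=0$ says that $Q^{\top}x'=ux$. At the site $k+r$ this becomes
$$
\xi_0+\xi_1+\xi_2=u_{k+r}\,x_{k+r},\qquad
\xi_0=\frac{x'_k}{b_k},\quad \xi_1=\frac{x'_{k+p}}{c_{k+p}},\quad \xi_2=\frac{x'_{k+r}}{a_{k+r+q}} .
$$
Subtracting equations (\ref{maxwell}), for the faces $\nabla_k$ and $\nabla_{k+p}$ respectively, gives
$$
y_{k+q}-y_k=\xi_0\times x_{k+r},\qquad y_k-y_{k+r}=\xi_1\times x_{k+r}.
$$
It follows that
\begin{equation}\label{newplane}
y_k+\frac{\xi_0\times\xi_1}{u_{k+r}}=y_{k+r}+\frac{\xi_1\times\xi_2}{u_{k+r}}
=y_{k+q}+\frac{\xi_2\times\xi_0}{u_{k+r}} .
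\end{equation}
The plane defined by this vector contains $v'_k$ and $v'_{k+p}$ by the first expression, and $v'_{k+r}$ by the
second. So the vector is $y'_k$, and (\ref{newplane}) is the system (\ref{maxwell}) of the new polygon, written for the three edges
of $\Delta_k$. The resulting coefficients are the off-diagonal coefficients of $Qu^{-1}Q^{\top}$.
The diagonal term is correct as well, since $L'x'=Qu^{-1}Lx=0$.
\proofend

The formulas for $L$ and $L'$ use only one relation between the shifts, namely $\Lambda^p\Lambda^q=\Lambda^r$.
They are therefore invariant under the {\it scaling}
$$
\Lambda^{\pm p}\to s^{\pm1}\Lambda^{\pm p},\qquad \Lambda^{\pm q}\to t^{\pm1}\Lambda^{\pm q},\qquad
\Lambda^{\pm r}\to (st)^{\pm1}\Lambda^{\pm r}.
$$
Unlike the scaling in \cite{KS1}, this one does not act on polygons, since it destroys the symmetry of $L$.
It still provides a spectral parameter. Let $L(s,t)$ and $Q(s,t)$ be the scaled operators, and put
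$Q^*(s,t)=Q(1/s,1/t)^{\top}$. Write the equation $L(s,t)\psi=0$, which has order $2r$, in the form
$\Psi_{k+1}=N_k(s,t)\Psi_k$ with companion matrices $N_k$.

\begin{theorem}\label{lax}
The map $T$ has a zero-curvature representation
$$
N'_k(s,t)=B_{k+1}(s,t)\,N_k(s,t)\,B_k(s,t)^{-1}
$$
with $n$-periodic matrices $B_k$. The determinant $R(s,t)$ of $L(s,t)$ on $n$-periodic sequences is preserved
up to a constant factor.
\end{theorem}

\proof
For all $s,t$ we have $L=Q^*wQ-u$ and $L'=Qu^{-1}Q^*-w^{-1}$. Hence the formulas
\begin{equation}\label{darboux}
\psi'=wQ(s,t)\,\psi,\qquad \psi=u^{-1}Q^*(s,t)\,\psi'
\end{equation}
define mutually inverse maps between the kernels of $L(s,t)$ and $L'(s,t)$, and these maps commute with $\Lambda^n$.
Take for $B_k$ the matrix of $\Psi_k\mapsto\Psi'_k$. The identity $\det(XY-1)=\det(YX-1)$ gives
$R'=R/\prod_k u_kw_k$.
\proofend

\subsection{The spectral curve and its involution}

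From now on $L(s,t)$ is an $n\times n$ matrix acting on periodic sequences. Its entries involve seven monomials,
the lattice points of a hexagon. Let $\Sigma$ be the toric surface of this hexagon. It is the del Pezzo surface of
degree $6$, the union of $(\C^*)^2$ and six boundary lines, and the seven monomials are a basis of
sections of the ample bundle $\OO(1)=-K_\Sigma$. The equation $R=0$ defines a curve $C$ in the linear system of $\OO(n)$.

The group $\mu_n$ of roots of unity acts by $(s,t)\mapsto(\omega^ps,\omega^qt)$, which conjugates
$L(s,t)$ by $\mathrm{diag}(\omega^k)$. The involution $\sigma(s,t)=(1/s,1/t)$ transposes $L(s,t)$.
Both preserve $R$.

\begin{definition}
{\rm
The {\it spectral curve} is $\Gamma=C/\mu_n$. As coordinates on $(\C^*)^2/\mu_n$ we use
$\lambda=s^qt^{-p}$ and $z=(s^{i_0}t^{j_0})^n$, where $i_0p+j_0q=1$.
}
\end{definition}

\begin{theorem}\label{genus}
For generic $L$ the curve $C$ is smooth, irreducible and transversal to the boundary, and
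$L(s,t)$ has corank one at every point of $C$. The curve $\Gamma$ has genus $g=3n-\gamma+1$, and
$\sigma$ acts on it without fixed points.
\end{theorem}

\proof
On three of the boundary lines, with coordinates $t$, $s$ and $st$, the matrix restricts to
\begin{equation}\label{boundary}
a\Lambda^p+tc\Lambda^r,\qquad b\Lambda^q+sc\Lambda^r,\qquad \Lambda^{-p}a+st\,b\Lambda^q .
\end{equation}
The other three lines are their images under $\sigma$. Up to sign, the first determinant is the product of the
binomials $\prod a_k\pm t^{n/\gcd(n,q)}\prod c_k$ over the cosets of the subgroup generated by $q$ in $\Z/n$.
It has $n$ simple nonzero roots, and so do the other two. Thus near the boundary $C$ is smooth and transversal to it,
and the corank is one.

Let $\tilde C\subset\Sigma\times\PP^{n-1}$ be defined by $L(s,t)\psi=0$.
Fix $(s,t)\in(\C^*)^2$ and a vector $\psi$ with support $A\subset\Z/n$. Let $\partial A$ be the set of sites outside $A$
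which are adjacent to $A$. The equations $(L(s,t)\psi)_k=0$, $k\in A\cup\partial A$, are independent linear conditions on
the $4n$ coefficients of $L$. Indeed, for $k\in A$ the coefficient $h_k$ occurs in only one equation. For $k\in\partial A$
the coefficient of an edge from $k$ to $A$ occurs in only one of the remaining equations.
Hence the solutions $(L,s,t,[\psi])$ with support $A$ form a variety of dimension $4n+1-|\partial A|$.

Our graph on $\Z/n$ is connected and vertex-transitive, so it has no cut vertex. If $A\cup\partial A\ne\Z/n$,
then $|\partial A|\ge2$, and this support does not occur for generic $L$. At all other solutions the $n$ equations are
independent, so the variety of solutions is smooth there. By generic smoothness, $\tilde C$ is a smooth
curve for generic $L$. It is connected, being a complete intersection of ample divisors. So it is irreducible
and contains no line in a fiber over $\Sigma$. Therefore the corank is one everywhere on $C$, and $C\cong\tilde C$.

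By adjunction the canonical class of $C$ has degree $6n(n-1)$. The group $\mu_n$ acts freely on $(\C^*)^2$.
The $n$ points of $C$ on a boundary line have stabilizers of order $\gcd(n,q)$, $\gcd(n,p)$ or $\gcd(n,r)$, and each
value occurs for two lines. The Riemann--Hurwitz formula
$6n(n-1)=n(2g-2)+2n(\gamma-3)$ gives $g$. Finally, $\sigma$ exchanges opposite boundary lines, and its four fixed points
$(\lambda,z)=(\pm1,\pm1)$ do not lie on $\Gamma$ when $h$ is large, and hence for generic $L$.
\proofend

The monomials of $R$ lie in a sublattice of index $n$. With respect to it the Newton hexagon of $R$ has area $3n$ and
$2\gamma$ boundary points, so by Pick's formula it contains $3n+\gamma+1$ lattice points. Since $R$ is $\sigma$-invariant,
it defines a point of a projective space ${\mathcal B}$ with
\begin{equation}\label{base}
\dim{\mathcal B}=(3n+\gamma)/2 .
\end{equation}
The next statement shows that the resulting integrals descend from $\hPn$ to $\Pn$.

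\begin{proposition}\label{intrinsic}
Up to the substitution $z\to-z$, the spectral curve of a generic polygon does not depend on the marking.
\end{proposition}

\proof
Lift everything to the lattice $\Z^2$. A point $(\lambda,z)$ lies on $\Gamma$ if and only if $L\psi=0$ has a nonzero
solution on $\Z^2$ with multipliers $\lambda$ and $z$ along the periods $(q,-p)$ and $n(i_0,j_0)$.

For any function $\psi$ on $\Z^2$, let $L_\psi$ be the operator constructed from the vectors $(x,\psi)$ in place of
$(x,f)$. Thus $L_f=L$ and $L_\psi x=0$. We claim that
\begin{equation}\label{mixed}
L_f\psi=L_\psi f ,
\end{equation}
which is a form of the classical symmetry of mixed area. Neither side changes if we add a linear function of $x$ to
$f$ or to $\psi$. So we may assume that $f$ and $\psi$ vanish at a given vertex $k$. Let $\eta_{(i)}$ be the
analogues of $y_{(i)}$ for $\psi$. By (\ref{star}),
$$
(y_{(i)}-y_{(i-1)})\times\eta_{(i)}=(y_{(i)}-y_{(i-1)})\times\eta_{(i-1)}=-c_{(i)}\psi_{(i)}\,x_k .
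$$
Summation by parts now proves (\ref{mixed}):
$$
-(L_f\psi)_k\,x_k=\sum(y_{(i)}-y_{(i-1)})\times\eta_{(i)}=\sum(\eta_{(i+1)}-\eta_{(i)})\times y_{(i)}=-(L_\psi f)_k\,x_k .
$$

Let $\lambda\neq1$ and $\mu=\det M_0$. If $(\lambda,z)\in\Gamma$ and $\psi$ is the corresponding solution, then
$\Omega=L_\psi$ is a nonzero symmetric nearest-neighbour operator on $\Z^2$. It satisfies $\Omega V=0$, and its
coefficients have multipliers $(\lambda,z/\mu)$.

Conversely, let $\Omega$ be such an operator. Since $\Omega x=0$, the equations (\ref{star}) can be integrated on
the plane. So $\Omega=L_\psi$, where $\psi$ is unique up to a linear function of $x$. As $\lambda\ne1$, exactly one
choice of $\psi$ has multiplier $\lambda$ along the first period. By uniqueness it has multiplier $z$ along the
second. By (\ref{mixed}) we get $L\psi=\Omega f=0$.

Thus, away from $\lambda=1$, the curve is described by the existence of $\Omega\neq0$ with $\Omega V=0$ and with
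multipliers $(\lambda,z/\sqrt{\det M})$. This condition does not involve $O$. Up to the sign of the root, it is also
unchanged when $M$ and the lifts $V_k$ are rescaled.
\proofend

\subsection{Dynamics on the Prym variety}

The Prym variety $\Prym(\Gamma)$ is the identity component of the kernel of $1+\sigma$ in the Jacobian $J(\Gamma)$.
It equals $(1-\sigma)J(\Gamma)$. Since $\sigma$ has no fixed points, its dimension is
$(g-1)/2=(3n-\gamma)/2$, see \cite{Mu}.

Let ${\mathcal E}$ be the line bundle on $C$ dual to the kernel of $L(s,t)$. It has a resolution
\begin{equation}\label{res}
0\longrightarrow\OO_\Sigma(-1)^n\stackrel{L^{\top}}{\longrightarrow}\OO_\Sigma^{\,n}\longrightarrow{\mathcal E}\longrightarrow0 .
\end{equation}
Since $H^0(\OO_\Sigma(-1))=H^1(\OO_\Sigma(-1))=0$, the components $\psi_0,\dots,\psi_{n-1}$ of the kernel vector form a
basis of $H^0({\mathcal E})$. They transform under $\mu_n$ by $n$ distinct characters, and $\psi_0$ is invariant.

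\begin{definition}
{\rm
Let $D(L)$ be the divisor on $\Gamma$ whose pull-back to $C$ is the divisor of zeros of $\psi_0$ outside the boundary.
}
\end{definition}

\begin{theorem}\label{spectral}
Let $Z$ be an irreducible component of a generic fiber of the map ${\mathcal L}_n\to{\mathcal B}$.

$a)$ The map $L\mapsto[D(L)]$ is birational from $Z$ onto a translate of $\Prym(\Gamma)$, and the map
${\mathcal L}_n\to{\mathcal B}$ is dominant.

$b)$ The class $[D(L')-D(L)]$ is constant on $Z$. If $n$ is coprime to $pqr$, it equals
$$
[A_1+A_2-\sigma A_1-\sigma A_2]\in\Prym(\Gamma),
$$
where $A_1\in\Gamma$ is the point with $s=\infty$ and $t\in\C^*$, and $A_2$ is the point with $t=\infty$ and $st\in\C^*$.
\end{theorem}

\proof
$a)$ After shrinking $Z$ we may assume that the orders of $\psi_0$ at the boundary points of $C$ are constant on $Z$.
Let $L_1,L_2\in Z$.

If $D(L_1)\sim D(L_2)$, there is a $\mu_n$-equivariant isomorphism ${\mathcal E}_1\cong{\mathcal E}_2$. Through its
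action on global sections it lifts to an isomorphism of the resolutions (\ref{res}). The lift consists of two constant
matrices, which are diagonal by equivariance. Thus $L_2=\rho_1L_1\rho_2$. Both operators are symmetric, so
$\rho_1/\rho_2$ is invariant under the shifts by $p$ and $q$, and is therefore constant. Hence $L_1$ and $L_2$ are gauge
equivalent, and our map is injective.

The adjugate of $L(s,t)$ has rank one at every point of $C$. Its columns are proportional to $\psi$ and its rows to
$\sigma^*\psi$. So its $(0,0)$ entry is a $\mu_n$-invariant section of $\OO(n-1)$ with divisor
$(\psi_0)+\sigma(\psi_0)$. The ratio of these entries for $L_1$ and $L_2$ is a function on $\Gamma$ with divisor
$(1+\sigma)(D(L_1)-D(L_2))$. Therefore the image of $Z$ lies in a translate of $\Prym(\Gamma)$.

In particular, $\dim Z\le(3n-\gamma)/2$. On the other hand, (\ref{base}) gives
$\dim Z\ge3n-\dim{\mathcal B}=(3n-\gamma)/2$. The resulting equality proves both assertions.

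$b)$ By (\ref{darboux}), outside the boundary the vector $\psi'=wQ\psi$ is finite and nonzero whenever $\psi$ is.
So $\psi'_0/\psi_0$ is a function on $\Gamma$ whose divisor equals $D(L')-D(L)$ up to boundary points. Divisors
supported on the boundary form a countable set, and $Z$ is irreducible. Hence the class is constant.

Let $n$ be coprime to $pqr$. Then $C\to\Gamma$ is unramified and each boundary line gives one point of $\Gamma$.
By (\ref{boundary}), no component of a kernel vector vanishes at these points. Let $A_3$ be the point with $t=0$ and
$s\in\C^*$. At each of $A_1,A_2,A_3$ exactly one of the monomials $1,t,st$ of $Q$ dominates. Its coefficient is an
invertible matrix, and its order is $-1$, $-1$ and $0$ respectively. The same holds for $Q^*$ at the points $\sigma A_i$.
By (\ref{darboux}), the divisor of $\psi'_0/\psi_0$ is
$$
D(L')-D(L)-A_1-A_2+\sigma A_1+\sigma A_2 .
$$
The shift can be written as $(1-\sigma)[A_1-\sigma A_2]$, so it lies in $\Prym(\Gamma)$.
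\proofend

\paragraph{Proof of Theorem \ref{main}.}
By Theorem~\ref{lax} and Proposition~\ref{intrinsic}, the polynomial $R$ defines a $T$-invariant rational map from $\Pn$ to
the quotient of ${\mathcal B}$ by $z\to-z$. It is dominant by Lemma~\ref{finite} and Theorem~\ref{spectral}.
This gives $(3n+\gamma)/2$ independent integrals.

Let $\hat Z$ be a component of a generic level set in $\hPn$. The points $(1,z_i)$ lie on $\Gamma$, so the $z_i$ are
constant on $\hat Z$. They determine the marking, and together with $L$ they determine the polygon. Hence $\hat Z$ maps
birationally both onto a component of a level set in $\Pn$ and onto a component $Z\subset{\mathcal L}_n$.
Since $T$ preserves the $z_i$, the remaining claims follow from Proposition~\ref{laplace} and Theorem~\ref{spectral}.
\proofend


\section{Non-integrable pentagram maps}

\subsection{Degree growth}

\begin{definition}
{\rm
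The {\it dynamical degree} of a birational map $F$ is the birational invariant $\delta(F)=\lim_{m\to\infty}(\deg F^m)^{1/m}$.
}
\end{definition}

We use the product formula of \cite{DN}: if $F$ preserves a rational fibration, then $\delta(F)$ is the larger of the
dynamical degree on the base and the growth rate of the degrees along a generic fiber. Thus a map which is integrable in
the sense of Theorem~\ref{main} has $\delta=1$.

The same formula shows that $\delta(T_{I,J})$ can be computed on the
space $(\PP^d)^n\times PGL_{d+1}$ of polygons themselves, because the map acts on $PGL_{d+1}$-orbits by translations.
Also, $\delta$ cannot increase under restriction to an invariant subvariety on which the iterates are
generically defined.

The map $T_{I,J}$ consists of two steps of the form $W_k=\bigwedge_{j\in S}V_{k+j}$, with $S=S_I$ and $S=S_J$. For each
step define polynomials $\tau_k$ by
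$$
\bigwedge_{j\in S}W_{k-j}=\tau_k\,V_k .
$$
Where no $\tau_k$ vanishes, the points are recovered from the hyperplanes. So every hypersurface contracted by the step
lies in some $\{\tau_k=0\}$. We need the following form of the usual criterion for algebraic stability.

\begin{lemma}\label{stable}
Consider a sequence of birational maps between products of projective spaces, given by polynomial vectors which vanish only in
codimension at least two. Call a point {\rm regular} if none of these vectors vanishes along its forward orbit.
Suppose that every irreducible hypersurface contracted by one of the maps contains a regular point. Then no common factors
appear when the maps are composed.
\end{lemma}

\proof
Follow the generic point of an irreducible hypersurface. As long as its image is a hypersurface, it avoids the sets of
codimension two. When it is about to be contracted, it is the generic point of a hypersurface containing a regular point,
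so it is regular itself. Hence none of the composed vectors vanishes on a hypersurface.
\proofend

\subsection{The map $T_{(2,3),(1,1)}$}

\begin{theorem}\label{ks-conj}
For every $n\ge11$ the map $T_{(2,3),(1,1)}$ on twisted $n$-gons in $\PP^3$ has dynamical degree $9$.
\end{theorem}

\proof
Both steps are cubic in the vertices and have bounded degree in $M$, so $\delta\le9$. For the opposite inequality it is enough
to verify the hypothesis of Lemma~\ref{stable} for one monodromy $M$.

For $S=\{0,2,5\}$ the polynomial $\tau_0$ involves the vertices $0,\pm2,\pm3,\pm5$, which are distinct modulo $n$.
For any $V_0\ne0$, computing in $\C^4/V_0$, it is proportional to
$$
\det(V_2,V_5,Y),\qquad Y=(V_{-2}\times V_3)\times(V_{-5}\times V_{-3}).
$$
This is an irreducible bilinear form in $V_2,V_5$ unless $Y=0$, which happens in codimension two. So all $\tau_k$ are
irreducible. For $S=\{0,1,2\}$ each $\tau_k$ is, up to sign, a product of two determinants of four consecutive vectors, and
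these determinants are irreducible.

Let $e_k$, $k\in\Z/4$, be a basis of $\C^4$, and let $Me_k=e_{k+n}$. Consider the twisted polygon with
$$
V_0=V_1=e_0+e_1,\qquad V_k=e_k\quad(2\le k\le n-1).
$$
All its planes $P_k=(v_k,v_{k+2},v_{k+5})$ are defined. As covectors, they are
$$
P_{-2}=P_1=e_0^*-e_1^*,\qquad P_k=e^*_{k+3}\quad(k\not\equiv-2,1 \bmod n).
$$
Any three consecutive planes are independent, and $P_k\cap P_{k+1}\cap P_{k+2}=v_{k+2}$ for all $k$. So the polygon is
fixed up to a shift of indices, and it is regular.

Two of the planes $P_{-2},P_1,P_3$ through $v_3$ coincide, so $\tau_3=0$ for the first step. For the second step we have
$\det(P_{-2},P_{-1},P_0,P_1)=0$. The shifts of this polygon therefore give regular points on all contracted hypersurfaces,
and the $m$-th iterate has degree $9^m$.
\proofend

\subsection{The maps $T_{I,I}$ in higher dimensions}

\begin{theorem}\label{high}
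Let $d\ge4$. Suppose that the elements of $S_I$ are distinct modulo $d+1$, and that a sum of three of them (with repetitions
allowed) determines the summands. Then $\delta(T_{I,I})\ge9$ on $\Pn$ for every $n$ divisible by $d+1$.
\end{theorem}

Such tuples exist for every $d$: take a rapidly increasing sequence with distinct residues. For $d=4$ one can take $I=(1,3,9)$.

\proof
{\it An invariant family.} Put $N=d+1$. Translate $S_I$ so that it consists of numbers $s_j\equiv j \bmod N$, where
$j$ runs over the nonzero residues. Let $G$ be a diagonal operator on $\C^4$ with eigenbasis $\epsilon_1,\dots,\epsilon_4$,
such that no ratio of two of its eigenvalues is a root of unity. Write $\C^N=\C^4\oplus\C^{N-4}$.
For $k\equiv c\in\{1,2,3,4\}$ modulo $N$ put $V_k=G^kX_c$, where $X_c\in\C^4$. To the other $N-4$ residues assign the
basis vectors of $\C^{N-4}$.

This is a twisted $n$-gon. For generic $X_c$ its hyperplanes form a polygon of the same kind in the dual space, with
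\begin{equation}\label{four}
X'_c=\bigwedge_{a\ne c}G^{s_{a-c}}X_a,\qquad a,c\in\{1,2,3,4\}.
\end{equation}
The action of $G$ on $\bigwedge^3\C^4$ satisfies the same assumption. So it suffices to check the hypothesis of
Lemma~\ref{stable} for the cubic map (\ref{four}).

\smallskip
{\it The contracted hypersurfaces.} They lie in the sets $\{\tau_c=0\}$, where the three planes
$\Pi_a=G^{-s_{c-a}}X'_a$, $a\neq c$, through $X_c$ are dependent. Let us show that $\tau_c$ is nonzero and irreducible.
In particular, (\ref{four}) is birational.

Let $\{a,b,c,e\}=\{1,2,3,4\}$. The vector $X_a$ enters $\Pi_b$ and $\Pi_e$ as $G^iX_a$ and $G^jX_a$, where
$i=s_{a-b}-s_{c-b}$ and $j=s_{a-e}-s_{c-e}$. The assumption on sums gives $i\ne j$, and likewise for $X_b$ and $X_e$.
Fix any $X_c$ which is not an eigenvector of $G$, and generic $X_b,X_e$. As $X_a$ varies, $\Pi_a$ stays fixed, while
$\Pi_b$ and $\Pi_e$ turn about two lines $\ell_b,\ell_e$ through $X_c$. These lines do not lie in $\Pi_a$, so $\tau_c$ is a
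nondegenerate bilinear form on the two pencils of planes. The lines $G^{-i}\ell_b$ and $G^{-j}\ell_e$ are skew, so the
linear map $X_a\mapsto(\Pi_b,\Pi_e)\in\C^2\oplus\C^2$ is invertible. Hence $\tau_c$ is a nondegenerate quadratic form in $X_a$.

Thus exactly one irreducible factor of $\tau_c$ involves $X_a$. Its zero set contains the two skew lines, which move freely
with $X_e$ and $X_b$, so this factor involves $X_b$ and $X_e$ too. By symmetry, any other factor depends on $X_c$ alone.
There is no such factor, since it would vanish at a vector which is not an eigenvector.

\smallskip
{\it Regular points.} For $c=1,2,3,4$ take $(a,b)=(2,4),(3,4),(2,1),(3,1)$ respectively. Put
$$
X_c=\epsilon_3,\qquad X_e=\epsilon_4,\qquad X_a=G^\theta X_b,
$$
where $\theta\in\Z$ and $X_b$ is a combination of $\epsilon_1,\epsilon_2$ with nonzero coefficients. The vectors
(\ref{four}) are nonzero provided that
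\begin{equation}\label{forbid}
\theta\ne s_{b-x}-s_{a-x}\qquad\text{for } x=c,e .
\end{equation}
They then form a configuration of the same kind, with $\theta'=s_{b-a}-s_{a-b}-\theta$. So along the orbit the exponent
alternates between $\theta$ and $\theta'$. Choose $\theta'=s_{c-a}-s_{c-b}$. Then $\Pi_a=\Pi_b$, and $\tau_c=0$.

It remains to check (\ref{forbid}) for both exponents, using the assumption on sums. A failure for $\theta'$ would force
$x\equiv a+b-c \bmod N$. This is impossible, because $a+b-c\in\{0,5\}$ and $N\ge5$. A failure for $\theta$ would force the triples
$$
\{b-a,\;c-b,\;a-x\}\quad\text{and}\quad\{a-b,\;c-a,\;b-x\}
$$
to coincide modulo $N$. But for $c=1,2$ the residue $1$ occurs in exactly one of them, and for $c=3,4$ so does the residue $-1$.
Thus every hypersurface $\{\tau_c=0\}$ contains a regular point, and on our family the $m$-th iterate of $T_{I,I}$ has degree $9^m$.
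\proofend

The following questions are not addressed by the arguments above.

\begin{problem}
Describe the invariant tori of $T_{I,I}$ on closed polygons in $\PP^3$, and decide whether this map preserves a Poisson structure.
\end{problem}

\begin{problem}
Find all pairs $(I,J)$ with $\delta(T_{I,J})=1$ for every $n$. In particular, is there a non-symmetric tuple $I$ in dimension $d\ge4$ for
which $T_{I,I}$ is integrable?
\end{problem}


\begin{thebibliography}{99}
\small

\bibitem{Be} A.~Beauville, {\it Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem{DN} T.-C.~Dinh, V.-A.~Nguy\^en, {\it Comparison of dynamical degrees for semi-conjugate meromorphic maps},
Comment. Math. Helv. 86 (2011).

\bibitem{GSTV} M.~Gekhtman, M.~Shapiro, S.~Tabachnikov, A.~Vainshtein, {\it Integrable cluster dynamics of directed
networks and pentagram maps}, Adv. Math. 300 (2016).

\bibitem{Ge} T.~George, {\it Spectra of biperiodic planar networks}, preprint (2019).

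\bibitem{Iz} A.~Izosimov, {\it Pentagram maps and refactorization in Poisson--Lie groups}, Adv. Math. 404 (2022).

\bibitem{IK} A.~Izosimov, B.~Khesin, {\it Long-diagonal pentagram maps}, Bull. London Math. Soc. 55 (2023).

\bibitem{KS1} B.~Khesin, F.~Soloviev, {\it The pentagram map in higher dimensions and KdV flows},
Electron. Res. Announc. Math. Sci. 19 (2012); details in {\it Integrability of higher pentagram maps}, arXiv:1204.0756.

\bibitem{KS2} B.~Khesin, F.~Soloviev, {\it The geometry of dented pentagram maps}, J. Eur. Math. Soc. 18 (2016),
arXiv:1308.5363.

\bibitem{KS3} B.~Khesin, F.~Soloviev, {\it Non-integrability vs.\ integrability in pentagram maps},
J. Geom. Phys. 87 (2015), arXiv:1404.6221.

\bibitem{KiS} A.~D.~King, W.~K.~Schief, {\it Bianchi hypercubes and a geometric unification of the Hirota and Miwa
equations}, Int. Math. Res. Not. (2015).

\bibitem{MB} G.~Mar\'\i~Beffa, {\it On integrable generalizations of the pentagram map}, Int. Math. Res. Not. (2015).

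\bibitem{Max} J.~C.~Maxwell, {\it On reciprocal figures and diagrams of forces}, Phil. Mag. 27 (1864).

\bibitem{Mu} D.~Mumford, {\it Prym varieties I}, in: Contributions to Analysis, Academic Press, 1974.

\bibitem{ND} S.~P.~Novikov, I.~A.~Dynnikov, {\it Discrete spectral symmetries of low-dimensional differential operators
and difference operators on regular lattices and two-dimensional manifolds}, Russian Math. Surveys 52 (1997).

\bibitem{Ob} A.~A.~Oblomkov, {\it Difference operators on two-dimensional regular lattices},
Theoret. Math. Phys. 127 (2001).

\bibitem{OST} V.~Ovsienko, R.~Schwartz, S.~Tabachnikov, {\it The pentagram map: a discrete integrable system},
Comm. Math. Phys. 299 (2010).

\bibitem{Sch} R.~Schwartz, {\it The pentagram map}, Experiment. Math. 1 (1992).

\bibitem{Sol} F.~Soloviev, {\it Integrability of the pentagram map}, Duke Math. J. 162 (2013).

\bibitem{Wang} B.~Wang, {\it Integrable pentagram-type maps on polyhedra via partial difference operators},
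arXiv:2606.26526.

\bibitem{We} M.~Weinreich, {\it Degree growth of skew pentagram maps}, preprint (2025).

\end{thebibliography}

\end{document}
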